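\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\Baut}{B\mathrm{aut}_1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{{\bf\LARGE Rational Classifying Spaces:}\\
{\bf\Large The $\pi$-Finite Realization Problem in Rank Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which rational spaces with two-dimensional total homotopy are
of the form $\Baut(X)$, where $X$ is simply connected and has
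finite-dimensional rational homotopy. In particular, no projective space is
of this form. We also prove a splitting theorem and a finiteness theorem for
such classifying spaces in arbitrary rank.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a simply connected rational space. The space $\Baut(X)$ classifies
fibrations with fiber $X$ over simply connected bases. A question of
Schlessinger, recorded in \cite[\S39]{FHT}, asks which rational homotopy
types occur as such classifying spaces.

Define the {\em rank} of a simply connected rational space to be the total
dimension of its homotopy groups, and call the space {\em $\pi$-finite} if
its rank is finite. We say that $B$ is {\em realizable} if
$B_\Q\simeq\Baut(X)$ for some $\pi$-finite $X$. A realizable space is itself
$\pi$-finite. The {\em $\pi$-finite realization problem} is to decide which
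$\pi$-finite spaces are realizable. We do not treat Schlessinger's question
for $X$ of infinite rank.

In rank one, $K(\Q,q)$ is realized by $K(\Q,q-1)$ for every $q\geq3$. In rank
two there are two kinds of candidates:

(i) the products $K(\Q,p)\times K(\Q,q)$,

(ii) the spaces with cohomology $\Q[a]/(a^k)$, where $a$ has even degree and
$k\geq2$.

\noindent Lupton and Smith \cite{LS1} realized several families of the first
kind, among them $S^{2n+1}\times S^{4n+1}$ for odd $n$, and proved that
$\CP^2$ and $S^4$ are not realizable. In \cite{LS2} they excluded $\CP^n$
for $n\leq4$, leaving the case of general $n$ open. Bai, Liu and Zha treat
even spheres and certain products in \cite{BLZ1}, and classify the products
with $q=p+2$ in \cite{BLZ2}. We solve the problem for all spaces of rank two.
Our proof also covers these earlier cases.

We start from Sullivan's description of the homotopy groups of $\Baut(X)$ as
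the homology of the derivations of the minimal model $A$ of $X$. The
derivations form a minimal semifree $A$-module, with one generator for each
generator of $A$. If $\Baut(X)$ has small rank, then this module is, in the
relevant degrees, the minimal resolution of a small module. Hence the number
of generators of $A$ in degree $N-j$, where $N$ is the top degree, is
controlled by the loop space homology of $X$ in degrees up to $j$. Comparing
complementary degrees, we find that the loop space homology has very few
decomposable monomials. This leaves a short list of possibilities.

\subsubsection*{The main results}

All congruences in this paper are modulo $4$.

\begin{mainthm}\label{main}
Let $B$ be a simply connected rational space of rank two, with homotopy in
degrees $p\leq q$, and let $g=q-p$. Then $B$ is realizable if and only if
$B\simeq K(\Q,p)\times K(\Q,q)$ and one of the following holds:
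\begin{enumerate}
\item[\rm(i)] $g=0$ and $p\geq3$;
\item[\rm(ii)] $g\equiv1$ and $g\geq5$;
\item[\rm(iii)] $g\equiv3$, and $p\equiv3$;
\item[\rm(iv)] $g\equiv3$, $p$ is even, and $p<g$;
\item[\rm(v)] $g\equiv3$, $p\equiv1$, and either $2p\leq g+3$ or $p>g$;
\item[\rm(vi)] $g>0$ is even, $p\equiv3$, and $p\leq g+1$;
\item[\rm(vii)] $g>0$ is even, and $p=2g$;
\item[\rm(viii)] $g>0$ is even, $p\equiv g$, and $p\geq5g-4$.
\end{enumerate}
\end{mainthm}

For finite complexes this reads as follows.

\begin{maincor}
A simply connected finite complex of rank two is realizable if and only if it
is rationally a product $S^p\times S^q$ of odd spheres, $p\leq q$, where either
$p=q$, or $p\equiv3$ and $q\geq2p-1$. In particular, none of $\CP^n$,
$\mathbb{HP}^n$ and $S^{2n}$, for $n\geq1$, is realizable, and neither is the
Cayley plane.
\end{maincor}

The next two theorems hold in every rank.

\begin{mainthm}\label{finite}
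Let $X$ be $\pi$-finite. Suppose that $\Baut(X)$ has rank $r$ and that its top
homotopy group lies in odd degree $N+1$. Then the rank of $X$ is at most
$(2r+2)^{N^2}$.
\end{mainthm}

The parity assumption holds whenever $\Baut(X)$ is the rationalization of a
rationally non-trivial finite complex, because such a complex has no rational
Gottlieb elements of even degree \cite[\S29]{FHT}.

\begin{mainthm}\label{gap}
Let $B$ be a realizable rational space. Suppose that $\pi_q(B)=\Q$ and that
all other homotopy of $B$ lies in degrees $\leq q/3$. Then $K(\Q,q)$ is a
direct factor of $B$.
\end{mainthm}

For example, if $Y$ is any $\pi$-finite space, then $Y\times\CP^n$ is not
realizable for large $n$.

\subsubsection*{Overview}

In Section~\ref{sec.der} we recall the facts we need from rational homotopy
theory, and compare the module of derivations with its truncation.
Section~\ref{sec.fin} deduces Theorem~\ref{finite}.

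Section~\ref{sec.split} gives a criterion for the top homotopy group to split
off, in terms of a Hessian, and proves Theorem~\ref{gap}.

In Section~\ref{sec.two} we show that the conditions of Theorem~\ref{main} are
necessary. In Section~\ref{sec.ex} we show that they are sufficient, by
writing down the minimal models.

\section{Derivations}\label{sec.der}

\subsection{Review and terminology}

\paragraph{Minimal algebras}
Throughout, $A=(\Lambda V,d)$ is a minimal Sullivan algebra over $\Q$, where
$V\neq0$ is finite-dimensional and concentrated in degrees $\geq2$. Let $X$ be
the corresponding rational space. We write $N$ for the top degree of $V$ and
put
$$n=N-1\,.$$
We write $|x|$ for the degree of $x$, and $H_j=H^{-j}$.

Let $\DD$ be the complex of all derivations of $A$, with differential
$D=[d,\,\cdot\,]$. A derivation has {\em degree} $j$ if it lowers degrees by
$j$. Let $\DD_+\subset\DD$ consist of the derivations of degree $\geq2$ and the
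cycles of degree $1$. By a theorem of Sullivan (\cite[\S11]{Sul}, see also
\cite{LS1}), the differential graded Lie algebra $\DD_+$ is a Quillen model of
$B=\Baut(X)$. In particular,
\begin{equation}\label{pi}
\pi_{j+1}(B)=H_j(\DD)\,,\qquad\text{for $j\geq1$.}
\end{equation}

Fix a homogeneous basis of $V$. Then $\DD$ is a differential graded
$A$-module, free on the partial derivatives $\del_x$, and
\begin{equation}\label{D}
D(f\del_x)=(df)\,\del_x\pm\sum_y f\,\del_x(dy)\,\del_y\,.
\end{equation}
Every $dy$ is decomposable, so $\DD$ is a minimal semifree $A$-module. Note
that $H_N(\DD)$ is dual to $V^N$, and that $H_j(\DD)=0$ for $j>N$.

\paragraph{Modules}
Our differential graded $A$-modules are bounded below in the cohomological
grading. We write $\Q[i]$ for the trivial module in homological degree $i$,
and
$$E^i(P)=\Hom(P,\Q[i])$$
for the morphisms in the derived category of $A$. If $P=A\otimes W$ is minimal
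semifree, then $E^i(P)$ is dual to $W^{-i}$. Thus $E^i(\DD)=V^i$.

Since $A^0=\Q$ and $A^1=0$, every module has a minimal semifree resolution
with no generators below its lowest cohomology group. Hence
\begin{equation}\label{van}
H_j(P)=0\text{ for all }j\geq i\quad\Longrightarrow\quad E^i(P)=0\,.
\end{equation}

If $C\subset P^{i-1}$ is a complement to the cocycles, then
$C\oplus P^{\geq i}$ is a submodule with cohomology $H^{\geq i}(P)$, and the
quotient has cohomology $H^{<i}(P)$. We call this quotient a {\em truncation}
of $P$. It follows that a module with finite-dimensional homology is an
iterated extension of modules $\Q[i]$, one for each element of a basis of its
homology.

\paragraph{The Ext algebra}
Let $U_j=E^{-j}(\Q)$, and let $L_j$ be the dual of $V^{j+1}$. Put
$$u_j=\dim U_j\,,\qquad l_j=\dim L_j\,.$$
Composition makes $U$ a graded algebra, which acts on the left on $E^*(P)$.

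An element $\lambda\in L_j$ defines a module $\Q\oplus\Q\epsilon$, with
$x\cdot1=\lambda(x)\epsilon$ for $x\in V$. Its extension class lies in $U_j$.
The resulting map $L\to U$ is, up to signs, the Hurewicz map
$\pi_*(\Omega X)\to H_*(\Omega X)$. By the Milnor--Moore theorem it is the
inclusion of a graded Lie algebra into its enveloping algebra (see \cite{MM}
and \cite[\S\S16, 21]{FHT}).

Let $P=A\otimes W$ be minimal semifree, and let $d_1:W\to V\otimes W$ be the
linear part of its differential. For $\phi\in E^*(P)$ we have
\begin{equation}\label{lin}
\lambda\phi=\pm(\lambda\otimes\phi)\circ d_1\,.
\end{equation}
To see this, lift $\phi$ to an $A$-linear map $P\to\Q\oplus\Q\epsilon$ and
compose with the differential of $P$.

\paragraph{Monomials}
Given an ordered homogeneous basis of a graded vector space, a {\em monomial}
is an ordered product of basis elements in which no odd element is repeated.
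It is {\em decomposable} if it has at least two factors.

By the Poincar\'e--Birkhoff--Witt theorem, the monomials of $L$ are a basis of
$U$. Moreover, let $L'\subset L$ be a graded Lie subalgebra, and $UL'$ the
left ideal it generates. Then $U$ is a free right module over the enveloping
algebra of $L'$, on the monomials of a complement of $L'$. These monomials are
therefore a basis of $U/UL'$, and
\begin{equation}\label{pbw}
L\cap UL'=L'\,.
\end{equation}

\subsection{The truncated module of derivations}

Let $M$ be the truncation of $\DD$ whose homology is $H_{\geq1}(\DD)$. By
(\ref{pi}), the dimension of $H(M)$ is the rank of $B$.

\begin{prop}\label{trunc}
For all $i\geq2$, the projection $\DD\to M$ induces an isomorphism
$E^i(M)\to V^i$. In particular,
$$\dim E^{N-j}(M)=l_{n-j}\,,\qquad\text{for $0\leq j<n$.}$$
\end{prop}
\begin{proof}
The kernel $S$ of $\DD\to M$ has no homology in homological degrees $\geq1$.
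By (\ref{van}), both $E^{i-1}(S)$ and $E^i(S)$ vanish.
\end{proof}

\subsection{The Hessian}

Assume that $V^N=\Q v$ is one-dimensional. The quadratic part of $dv$ defines
pairings
$$L_j\times L_{n-j}\longrightarrow\Q\,,\qquad 0<j<n\,.$$

\begin{defn}
These pairings are the {\bf Hessian} of $A$. We write $Z\subset L_{<n}$ for
the radical of the Hessian, and $\bar L=L_{<n}/Z$.
\end{defn}

By (\ref{D}) and (\ref{lin}), the map $L_j\to V^{N-j}$,
$\lambda\mapsto\lambda v$, is the Hessian up to sign. Therefore
\begin{equation}\label{rad}
Z=\{\lambda\in L_{<n}\mid\lambda v=0\}\,.
\end{equation}

\begin{defn}
A graded vector space $F$, concentrated in degrees $1,\ldots,n-1$, is {\bf
balanced} if

(i) $\dim F_j=\dim F_{n-j}$ for all $j$,

(ii) $\dim F_{n/2}$ is even whenever $n/2$ is an even integer.
\end{defn}

The space $\bar L$ is balanced, since the Hessian is non-degenerate on it.
For (ii), note that $V^{n/2+1}$ has odd degree in this case, so that the
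Hessian is alternating on $L_{n/2}$.

\section{Finiteness}\label{sec.fin}

Let $r$ be the rank of $B$, and put $\bar u_j=\max_{i\leq j}u_i$.

\begin{lem}\label{ineq}
For $0\leq j<n$ we have
$$l_{n-j}\leq r\,\bar u_j\qquad\text{and}\qquad
u_j\leq l_{n-j}+r\,\bar u_{j-1}\,.$$
\end{lem}
\begin{proof}
The module $M$ is an iterated extension of $r$ modules $\Q[i]$ with
$i\leq N$, and $E^{N-j}(\Q[i])=U_{j-N+i}$. Together with
Proposition~\ref{trunc}, this gives the first inequality.

Let $M'\to M\to M''$ be the triangle in which $M''$ is the truncation with
homology $H_N(M)\oplus H_{N-1}(M)$. Then $M''$ is a direct sum of trivial
modules. Indeed, its extension class is a matrix over $U_0=\Q$ which is zero
on homology. So $E^{N-j}(M'')$ contains a copy of $U_j$. The module $M'$ is
built from fewer than $r$ modules $\Q[i]$ with $i\leq N-2$, so
$\dim E^{N-j-1}(M')\leq r\,\bar u_{j-1}$. The second inequality now follows
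from the exact sequence
\[E^{N-j-1}(M')\longrightarrow E^{N-j}(M'')\longrightarrow E^{N-j}(M)\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Write $n=2h+1$. If $h=0$, then $V=V^N$ has dimension at most $r$. So assume
that $h\geq1$.

For $h<j\leq2h$ we have $l_{n-j}\leq\bar u_h\leq\bar u_{j-1}$. By
Lemma~\ref{ineq}, $\bar u_j\leq(r+1)\bar u_{j-1}$ in this range, and so
$$\bar u_{2h}\leq(r+1)^h\,\bar u_h\,.$$
Choose $j\leq h$ with $u_j=\bar u_h$, and let $1\leq i\leq h$. A monomial of
degree $j$ has at most $h$ factors. Hence at least $l_i-h$ basis elements of
degree $i$ can be inserted into it. Each monomial so obtained arises at most
$h+1$ times. Thus $(l_i-h)\bar u_h\leq(h+1)\bar u_{2h}$, and
$$l_i\leq h+(h+1)(r+1)^h\leq C\,,\qquad\text{where $C=N(r+1)^h$.}$$
Counting words, we get $\bar u_h\leq(2C)^h$. By Lemma~\ref{ineq} again, every
$l_i$ is at most $r(2C)^h$. Therefore
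\[\dim V\leq Nr(2C)^h\leq(2N)^{h+1}(r+1)^{h^2+1}\leq(2r+2)^{N^2}\,.\qedhere\]
\end{proof}

\begin{rmk}
The parity assumption is needed. Let $x_1,\ldots,x_k$ be closed generators of
one even degree, and let $dv=\sum x_i^2$. Then $B$ has rank one for every $k$.
\end{rmk}

\section{Splitting off the top homotopy group}\label{sec.split}

In this section $V^N=\Q v$. The derivation $\del_v$ is a cycle. It is central
in $\DD_+$, because a derivation of positive degree maps $V$ into degrees
$<N$. Suppose that $\hh\subset\DD_+$ is a differential graded Lie subalgebra
such that
\begin{equation}\label{split}
\hh\times\Q\del_v\longrightarrow\DD_+
\end{equation}
is a quasi-isomorphism. Then $K(\Q,N+1)$ is a direct factor of $B$.

\subsection{Non-degenerate Hessians}

\begin{prop}\label{morse}
If $Z=0$, then $K(\Q,N+1)$ is a direct factor of $B$.
\end{prop}
\begin{proof}
Let $\hh$ consist of all $\theta\in\DD_+$ such that $\theta(V)\subset A^+$ and
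$\theta(v)\in(A^+)^2$. These conditions are preserved by brackets, and $d$
satisfies them. So $\hh$ is a differential graded Lie subalgebra.

Assign to $\theta\in\DD_+$ the constant terms of the $\theta(x)$, for
$x\in V^{<N}$, and the linear term of $\theta(v)$. This embeds the cokernel of
(\ref{split}) in the two-term complex $(V^{<N})^*\to V^{<N}$ given by the
Hessian. This complex is acyclic. The image of the embedding contains the
first term, since each $\del_x$ has degree $\geq2$. Being a subcomplex, it
contains the second term as well. Hence (\ref{split}) is a quasi-isomorphism.
\end{proof}

\subsection{Isolated top degrees}

\begin{proof}[Proof of Theorem~\ref{gap}]
We have $q=N+1$, and we may assume that $B$ has rank at least two. Let $m$ be
the largest integer below $N$ with $H_m(\DD)\neq0$. Then $m\geq1$ and $3m<n$.
Put $e=n-m$, so that $e>2m$. By Proposition~\ref{morse}, we may assume that
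$Z\neq0$.

We first determine the shape of $V$. The fiber of $v:M\to\Q[N]$ has homology
in homological degrees $\leq m$. By (\ref{van}) and Proposition~\ref{trunc},
the map $U_j\to V^{N-j}$, $a\mapsto av$, is bijective for $j<e$. By
(\ref{rad}), $Z$ lies in degrees $\geq e$. Since $\bar L$ is balanced,
$$\dim Z_{n-j}=u_j-l_j\,,\qquad\text{for $0<j<e$.}$$
It follows that no decomposable monomial has degree strictly between $m$ and
$e$. Since $Z\neq0$, there is a decomposable monomial of degree $\leq m$, and
hence a basis element $\eta$ of degree $\leq m/2$.

Every monomial of $L_{\leq m}$ has degree $\leq m$. Otherwise, removing
factors would produce a decomposable monomial with degree in $(m,2m]$. In
particular, $L_{\leq m}$ is concentrated in odd degrees.

Moreover, $L_j=0$ for $m<j<e$. Otherwise, by balance, there would be a basis
element with degree in $(m,n/2]$. Its product with $\eta$ would have degree in
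$(m,e)$.

Thus $V=V'\oplus V''$, where $V'$ lies in even degrees $\leq m+1$, and $V''$
lies in degrees $\geq N-m$. Let $R=\Lambda V'$, a polynomial ring. For degree
reasons $dR=0$ and $dV''\subset R\oplus RV''$.

Now let $I\subset\DD$ consist of the derivations which vanish on $R$ and map
$V''$ into $R$. This is a subcomplex, and a minimal semifree $R$-module. The
quotient $\DD/I$ lies in homological degrees $\leq m+1$. So the fiber $J$ of
$v:I\to\Q[N]$ has its homology in homological degrees $\leq m+1$, and the same
is true of $\Tor^R(\Q,J)$.

On the other hand, $\Tor^R(\Q,I)$ is dual to $V''$, and $\Tor^R(\Q,\Q)$ has a
basis indexed by the monomials of $L_{\leq m}$. So both $\Tor^R(\Q,I)$ and
$\Tor^R(\Q,\Q[N])$ lie in homological degrees $\geq N-m$. Hence $\Tor^R(\Q,J)$
lies in homological degrees $\geq e>m+1$. Therefore it vanishes, $J$ is
acyclic, and
$$H(I)=\Q\del_v\,.$$

Write $d=d'+d''$, where $d'V''\subset R$ and $d''V''\subset RV''$. Then $d'$ is
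a cycle of $I$ of degree $-1$. So $d'=[d,\phi]$ for some $\phi\in I$ of degree
$0$. Since $I$ is abelian, $e^\phi de^{-\phi}=d-d'$. We may therefore assume
that $d$ preserves the word length in $V''$.

A derivation of positive degree cannot raise this word length. Hence $\DD_+$
is the direct sum of the complex $I\cap\DD_+$ and the subalgebra $\hh$ of
derivations which preserve the word length. For this $\hh$, the map
(\ref{split}) is a quasi-isomorphism.
\end{proof}

\section{Classifying spaces of rank two}\label{sec.two}

Suppose that $B$ has rank two, with homotopy in degrees $p\leq q$. Then
$q=N+1\geq3$. If $p=q$, then $B$ is a product for degree reasons, and we are in
Case~(i) of Theorem~\ref{main}. From now on $p<q$, so that $V^N=\Q v$. We put
$$m=p-1\geq1\,,\qquad e=g-1\geq0\,,\qquad\text{so that}\quad n=m+e\,.$$

\subsection{The attaching element}

There is a triangle
$$\Q[m]\longrightarrow M\stackrel{v}{\longrightarrow}\Q[N]
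\stackrel{w}{\longrightarrow}\Q[m+1]\,,$$
with $w\in U_e$. By Proposition~\ref{trunc}, it gives exact sequences
\begin{equation}\label{les}
U_{j-e}\stackrel{\cdot w}{\longrightarrow}U_j
\stackrel{\cdot v}{\longrightarrow}V^{N-j}\longrightarrow
U_{j-e-1}\stackrel{\cdot w}{\longrightarrow}U_{j-1}\,,
\end{equation}
for $0\leq j<n$. Since $wv=0$, we have $w=0$ if $e=0$. By (\ref{rad}),
$$Z=L_{<n}\cap Uw\,.$$
Define
$$c_j=\dim U_j/\big(L_j+(Uw)_j\big)\,,\qquad
\kappa_j=\dim\{a\in U_j\mid aw=0\}\,.$$

\begin{lem}\label{count}
{\rm(i)} For $0<j<n$ we have $\dim Z_{n-j}=c_j+\kappa_{j-e-1}$.

{\rm(ii)} At most $\dim L$ monomials of $L$ have their degree in $[m,n)$.
\end{lem}
\begin{proof}
By (\ref{les}) we have $l_{n-j}=\dim\bar L_j+c_j+\kappa_{j-e-1}$. Since
$\bar L$ is balanced, this proves (i). For (ii), sum the inequalities
$l_{n-j}\geq u_j-u_{j-e}$ over $0\leq j<n$.
\end{proof}

\begin{prop}\label{key}
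If $Z\neq0$, then $w$ is a non-zero element of $L$.
\end{prop}
\begin{proof}
Clearly $w\neq0$. Suppose that $w\notin L$. Choose a homogeneous basis of $L$
containing an element $y\in Z$.

There is a decomposable monomial of degree $e$. Let $\eta\eta'$, with
$|\eta|\leq|\eta'|$, be a decomposable monomial of least degree $e_0\leq e$.
Since $y\in Uw$ and $w\notin L$, we have $|y|>e$. By Lemma~\ref{count}(i),
applied with $j=n-|y|$, we have $j\geq e_0$. Thus
\begin{equation}\label{y}
e<|y|\leq n-e_0\,.
\end{equation}
We will find $\dim L+1$ monomials with degree in the interval $[m,n)$, which
has length $e$. This contradicts Lemma~\ref{count}(ii).

\smallskip
{\em Case 1: $L$ has a basis element of even degree $\leq e$.} Let $\chi$ be
one of least degree, say $c$. Call a monomial {\em reduced} if it has degree
$<n$ and does not involve $\chi$. Each reduced monomial $\mu$ has a multiple
$\chi^i\mu$ with degree in $[m,n)$. There are $\dim L-1$ reduced monomials with
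at most one factor, so we need two more. Note that $e_0\leq2c$.

Suppose that $e_0=2c$. Then $2c\leq e$, and by (\ref{y}) both $1$ and $y$ have
degree $<n-c$. So each of them has two multiples with degree in $[m,n)$.

Suppose that $e_0<2c$. Then $|\eta|<c$, and $\eta y$ is a reduced decomposable
monomial by (\ref{y}). If $\eta'\neq\chi$, then $\eta\eta'$ is a second one.
If $\eta'=\chi$, then $c<e$, so $\chi\notin Z$. By balance, there is a basis
element $y'$ of degree $n-c>|y|$, and $\eta y'$ is a second one.

\smallskip
{\em Case 2: $L_{\leq e}$ is concentrated in odd degrees.} Then all brackets
of degree $\leq e$ vanish, and $L'=L_{\leq e/2}$ is an abelian subalgebra.
Write $w=\xi+w'$, where $\xi\in L_e$ and $w'\neq0$ is a combination of
decomposable monomials. The factors of each of these monomials anticommute,
and one of them lies in $L'$. Hence $w'\in UL'$.

If $\xi=0$, then $y\in L'$ by (\ref{pbw}), contrary to (\ref{y}). So
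$\xi\neq0$, and we may take it to be a basis element. In particular $e$ is
odd, so each monomial of $w'$ has at least three factors.

By (\ref{pbw}) and (\ref{y}) again, $L_{\leq e}$ is not a subalgebra. So there
is a basis element $\chi$ of even degree $c$, with $e<c\leq2e$. The monomials
in $\xi$ and $\chi$ have degrees $0,e,c,c+e,2c,\ldots$, and consecutive terms
differ by at most $e$. Therefore every monomial of degree $<n$ in the
remaining basis elements has a multiple with degree in $[m,n)$. At least
$\dim L-2$ such monomials have at most one factor. Three factors of a monomial
of $w'$, taken in pairs, give three more.
\end{proof}

\subsection{Balanced spaces with few monomials}

Call a monomial {\em short} if it is decomposable and has degree $<n$.

\begin{lem}\label{short}
Let $F$ be balanced.

{\rm(i)} If $F$ has no short monomial, then either $F$ is concentrated in
degree $n/2$, or $F$ has a basis of two elements, of degrees $b<n-b$, with $b$
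odd.

{\rm(ii)} Suppose that $F$ has exactly one short monomial, of degree $s$. Then
$s$ is even. If $s\equiv0$, then either $3s\geq2n$, or $n$ is even and $2s>n$.

{\rm(iii)} Suppose that $F$ has exactly two short monomials, of degrees $n-2e$
and $n-e$, where $e$ is odd. Then $n-2e\equiv0$ and $3(n-2e)\geq2n$.
\end{lem}
\begin{proof}
We may assume that $F\neq0$ and that its least degree $b$ is smaller than
$n/2$. Let $\eta$ be a basis element of degree $b$, and let $T$ be the set of
the other basis elements of degree $<n-b$. For every $x\in T$ the monomial
$\eta x$ is short. If $b$ is even, then $\eta^2$ is short too. The degrees
$>b$ which occur in $T$ are symmetric about $n/2$, with multiplicities.

In (i), it follows that $b$ is odd and $T$ is empty, which is the claim.

In (ii), suppose that $b$ is even. Then $s=2b$, and $3b\geq n$ because
$\eta^3$ is not short. Suppose that $b$ is odd. Then $T=\{x\}$. Either $|x|=b$
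and $s\equiv2$, or $|x|=n/2$. In the latter case $n/2$ is odd, by balance, and
$s=b+n/2$.

In (iii), suppose that $b$ is even. Then $n-2e=2b$, and $n-e$ is odd. So
$\eta^3$ is not short, and the claim follows.

Suppose that $b$ is odd. If $T$ had at most one element, then, as in (ii),
there would be at most one short monomial. So $T=\{x,x'\}$, with
$|\eta x|=n-2e$ and $|\eta x'|=n-e$. Since $xx'$ is not short, $|x|>b$. By
symmetry, $|x|+|x'|=n$, which is odd because $|x'|-|x|=e$. Then $|x|=n-2e-b$
is even and smaller than $n/2$. So $x^2$ is a third short monomial, a
contradiction.
\end{proof}

\subsection{Degenerate Hessians}

\begin{prop}\label{deg}
Suppose that $Z\neq0$. Then $e>0$.

{\rm(i)} If $e$ is even, then either $m\equiv2$, or $m\equiv0$ and $m>e$.

{\rm(ii)} If $e$ is odd, then either $m\equiv2$ and $m\leq e+1$, or $m=2e+1$,
or $m\equiv e$ and $m\geq5e$.
\end{prop}
\begin{proof}
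By Proposition~\ref{key}, $0\neq w\in L_e$, so $e>0$. Let $L'$ be the
subalgebra spanned by $w$ and $[w,w]$. Then $Uw=UL'$ and $Z=L'_{<n}$. For
$0<j<n$, the number $c_j$ counts the short monomials of $\bar L$ of degree
$j$.

Suppose that $e$ is even. The enveloping algebra of $L'$ is the polynomial
ring on $w$, so all $\kappa_j$ vanish. By Lemma~\ref{count}(i), $\bar L$ has
exactly one short monomial, and its degree is $m$. Now (i) follows from
Lemma~\ref{short}(ii).

Suppose that $e$ is odd. If $[w,w]\neq0$, the enveloping algebra of $L'$ is
again the polynomial ring on $w$, and all $\kappa_j$ vanish. If $[w,w]=0$, it
is the exterior algebra on $w$, and the first non-zero $\kappa_j$ is
$\kappa_e$. We apply Lemma~\ref{count}(i) in three cases.

If $[w,w]\neq0$ and $2e<n$, then $\bar L$ has exactly two short monomials, of
degrees $n-2e$ and $n-e$. Lemma~\ref{short}(iii) gives $m\equiv e$ and
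$m\geq5e$.

If $[w,w]=0$ and $2e+1<n$, then $Z_{n-2e-1}\neq0$. As $Z=\Q w$, this means that
$m=2e+1$.

In the remaining case $m\leq e+1$ and $Z=\Q w$, and no $\kappa_j$ contributes.
So $\bar L$ has exactly one short monomial, of degree $m$. By
Lemma~\ref{short}(ii), $m$ is even, and so $n$ is odd. If $m\equiv0$, the same
lemma gives $2e\leq m\leq e+1$, which forces $m=2$. This is absurd, so
$m\equiv2$.
\end{proof}

\begin{prop}\label{product}
Every realizable space of rank two is a product of Eilenberg--MacLane spaces.
\end{prop}
\begin{proof}
Otherwise the minimal model of $B$ is $\Lambda(a,b)$, with $db=a^k$ and
$k\geq2$. Then $p$ is even and $q$ is odd. In other words, $m$ is odd and $e$
is even. By Proposition~\ref{deg}(i) we have $Z=0$. By
Proposition~\ref{morse}, $B$ is a product after all.
\end{proof}

\subsection{Non-degenerate Hessians}

\begin{prop}\label{nondeg}
Suppose that $Z=0$. Then $e$ is even and positive. If $e\equiv2$, then either
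$m\leq e/2+1$, or $m$ is odd and $m<e$.
\end{prop}
\begin{proof}
The space $L_{<n}$ is balanced. By Lemma~\ref{count}(i) we have
$U_j=L_j\oplus(Uw)_j$ for $0<j<n$, and $\kappa_j=0$ for $j\leq m-2$. So the
number $s_j=u_j-l_j$ of short monomials of degree $j$ satisfies
\begin{equation}\label{s}
s_j=\dim(Uw)_j\leq u_{j-e}\quad\text{for $0<j<n$,}\qquad
\text{with equality for $j\leq n-2$.}
\end{equation}

Suppose that $w=0$. Then there are no short monomials, and
Lemma~\ref{short}(i) leaves two possibilities. In the first, $V^{<N}$ lies in
degree $(N+1)/2$ and $dv$ is a non-degenerate quadratic expression. In the
second, $V^{<N}$ has a basis $x,y$, with $|x|<|y|$ and $|x|$ even. We may
change $y$ so that $dv=xy$, and then $dx=dy=0$. In both cases (\ref{D}) shows
that $H_{\geq1}(\DD)=\Q\del_v$, so $B$ has rank one. This is a contradiction.

Hence $w\neq0$ and $e>0$. By (\ref{s}), there is exactly one short monomial
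$\eta\eta'$ of degree $e$, and there is none of lower degree. Put $b=|\eta|$
and $b'=|\eta'|$, with $b\leq b'$.

If $\eta=\eta'$, then $e\equiv0$, and we are done. So let $\eta\neq\eta'$.
Then $b$ is odd, and all other basis elements have degree $>b'$.

\smallskip\noindent{\sc Claim.} Let $S$ be a set of basis elements containing
$\eta$, and let $P_S(t)$ be the generating series of the monomials in $S$. If
$$(1-t^e)P_S(t)=1+\sum_{x\in S}t^{|x|}\,,$$
then $S$ contains every basis element of degree $<n-b$.

\smallskip
Let $S'$ be the set of the remaining basis elements, and suppose that
$y\in S'$ and $j=b+|y|<n$. The number $u_j-u_{j-e}$ is the coefficient of
$t^j$ in $(1+\sum_{x\in S}t^{|x|})P_{S'}(t)$. So it is at least $l_j+1$. This
contradicts (\ref{s}), and proves the claim.

Suppose that $b'$ is even. By balance, there is a basis element of degree
$n-b'>b$, so $n-b'\geq b'$. Equality is impossible, because $l_{b'}=1$. Hence
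$\eta'^2$ is short, and $u_{b'-b}\neq0$ by (\ref{s}). The only monomial with
degree in $(0,b')$ is $\eta$, so $b'=2b$. Now the claim applies to
$S=\{\eta,\eta'\}$. This is absurd, as there is a basis element whose degree
$n-b'$ lies strictly between $b'$ and $n-b$.

So $b'$ is odd and $e$ is even. Suppose that $m>e/2+1$. Then $e+b\leq n-2$. By
(\ref{s}), no short monomial has degree strictly between $e$ and $e+b$. Hence
all basis elements other than $\eta$ and $\eta'$ have degree $\geq e$. It
follows that $s_{e+b}=l_bl_e$, whereas (\ref{s}) gives $s_{e+b}=u_b=l_b$. So
$L_e$ is spanned by a single element $\chi$.

The claim applies to $S=\{\eta,\eta',\chi\}$. By balance, there is a basis
element of degree $n-e=m$, so $m$ is one of $b$, $b'$ and $e$. If $m=e$, then
$n/2=e$ is even and $l_{n/2}=1$, which is impossible. Therefore $m$ is odd and
smaller than $e$.
\end{proof}

Substitute $m=p-1$ and $e=g-1$ in Propositions~\ref{deg} and~\ref{nondeg}.
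Note that for $e\equiv2$, an odd $m\leq e/2+1$ satisfies $m<e$. Together with
Proposition~\ref{product}, this shows that the conditions of
Theorem~\ref{main} are necessary.

\section{Realizations}\label{sec.ex}

Case~(i) of Theorem~\ref{main} is realized by $K(\Q,p-1)\times K(\Q,p-1)$. In
each of the other cases we give a minimal algebra such that $H_{\geq1}(\DD)$
is spanned by $\del_v$, of degree $N=m+e+1$, and one class of degree $m$. By
Proposition~\ref{product}, this suffices.

Generators whose differential is not listed are closed. When we assign weights
to the generators, $d$ preserves them, so $\DD$ is the direct sum of its
weight components. Example~\ref{e3} is classical. For Example~\ref{e1}, and
for the case $m=e+1$ of Example~\ref{e5}, compare \cite{LS1}. The pairs with
$e=1$ are the subject of \cite{BLZ2}.

\begin{ex}\label{e1}
Let $e\equiv0$ and $e\geq4$. Put $a=e/2+1$, which is odd. Take
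$$|x|=a\,,\quad|y|=a+m\,,\qquad dv=xy\,.$$
The derivations of positive degree are spanned by $\del_x$, $\del_y$,
$x\del_y$, $\del_v$, $x\del_v$ and $y\del_v$. We have $D\del_x=\pm y\del_v$ and
$D\del_y=\pm x\del_v$. The homology is spanned by $\del_v$ and $x\del_y$.
\end{ex}

\begin{ex}\label{e2}
Let $e\equiv2$ and $m\leq a=e/2+1$. Then $a$ is even. Take
$$|x_1|=|x_2|=a\,,\quad|y_1|=|y_2|=a+m\,,\qquad dv=x_1y_1+x_2y_2\,.$$
The $\del_{x_i}$ cancel the $y_i\del_v$, and the $\del_{y_i}$ cancel the
$x_i\del_v$. The four derivations $x_i\del_{y_j}$, of degree $m$, map onto the
span of the three derivations $x_ix_j\del_v$. Since $m\leq a$, the only other
basis element of positive degree is $\del_v$.
\end{ex}

\begin{ex}\label{e3}
Let $e$ be odd and $m=2e+1$. Take $|x|=e+1$ and $dv=x^3$. The homology in
positive degrees is spanned by $\del_v$ and $x\del_v$.
\end{ex}

\begin{ex}\label{e4}
Let $e$ be even, $m$ odd, and $e/2<m<e$. Take
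$$|x|=e-m+1\,,\quad|s|=m+1\,,\qquad dy=xs\,,\quad dz=s^2\,,\quad dv=sy-xz\,.$$
Give $x,s,y,z,v$ the weights $(1,0)$, $(0,1)$, $(1,1)$, $(0,2)$, $(1,2)$.
Since $|x|<|s|$, a derivation of positive degree has second weight $-2$ or
$-1$, or has weight $(-1,0)$.

The component of second weight $-2$ is $\Q[x]\del_z\to\Q[x]\del_v$, with
homology $\Q\del_v$. The component of weight $(-1,0)$ is the acyclic complex
$$\langle\del_x\rangle\longrightarrow\langle s\del_y,\,z\del_v\rangle
\longrightarrow\langle s^2\del_v\rangle\,.$$

The component of second weight $-1$ is a complex of free $\Q[x]$-modules, with
bases
$$\{\del_s,\,y\del_z\}\longrightarrow\{\del_y,\,s\del_z,\,y\del_v\}
\longrightarrow\{s\del_v\}\,.$$
Here $D\del_y=s\del_v$, and
$$D\del_s=-(x\del_y+2s\del_z+y\del_v)\,,\qquad
D(y\del_z)=x(s\del_z+y\del_v)\,.$$
After cancelling $\del_y$ against $s\del_v$, we are left with a $2\times2$
matrix of determinant $-x$. So the homology is one-dimensional. Its degree is
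that of $s\del_z$, which is $m$.
\end{ex}

\begin{ex}\label{e5}
Let $m\equiv2$ and $e>0$. If $e$ is odd, assume that $m\leq e+1$. Take
$|x_1|=|x_2|=m/2+1$, which is even, $|s|=e+1$, and
$$dy_1=sx_2\,,\quad dy_2=-sx_1\,,\quad dv=x_1y_1+x_2y_2\,.$$
Give $x_i,s,y_i,v$ the weights $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$. A derivation
of positive degree has at least one negative weight.

The component of second weight $-1$ is the Koszul complex of $x_1,x_2$ over
$\Q[x_1,x_2]$, on the basis $\del_s$, $\del_{y_1}$, $\del_{y_2}$, $\del_v$. Its
homology is $\Q\del_v$.

For $k\geq0$, the component of weight $(-1,k)$ is
$$\langle s^k\del_{x_i}\rangle\longrightarrow
\langle s^ky_i\del_v,\ s^{k+1}\del_{y_i}\rangle\longrightarrow
\langle s^{k+1}x_i\del_v\rangle\,.$$
The first map is injective and the second is surjective. By counting
dimensions, the complex is acyclic.

There remain the cycles $s^k\del_v$ for $k\geq1$. The first has degree $m$.
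The others vanish if $e$ is even, and have degree $\leq m-e-1\leq0$ if $e$ is
odd.
\end{ex}

\begin{ex}\label{e6}
Let $e\equiv2$, $m\equiv0$ and $m>e$. Put $a=(m-e)/2+1$, which is even. Take
$$|x|=a\,,\quad|s|=e+1\,,\qquad dy=sx\,,\quad dz=sy\,,\quad dv=y^2-2xz\,.$$
Give $s,x,y,z,v$ the weights $(0,1)$, $(1,0)$, $(1,1)$, $(1,2)$, $(2,2)$. A
generator of weight $(i,j)$ has degree $ai+ej$, plus $1$ for $s$ and minus $1$
for $v$. It follows that a derivation of positive degree has at least one
negative weight.

The component of first weight $-2$ is spanned by $\del_v$ and $s\del_v$, and
the latter has degree $m$. The component of first weight $-1$ is the cone of
the isomorphism
$$\Lambda(s)\otimes\langle\del_x,\del_y,\del_z\rangle\longrightarrow
\Lambda(s)\otimes\langle x\del_v,y\del_v,z\del_v\rangle$$
given by the Hessian. So it is acyclic.

Let $k\geq0$. In weight $(k,-2)$, the derivation $x^{k+1}\del_z$ cancels
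$x^{k+2}\del_v$. In weight $(k,-1)$, the derivations
$$x^ky\del_z\,,\quad x^{k+1}s\del_z\,,\quad x^{k+1}y\del_v\,,\quad
x^{k+2}s\del_v$$
span an acyclic subcomplex. In the quotient, $x^k\del_s$ cancels
$x^{k+1}\del_y$.
\end{ex}

\begin{ex}\label{e7}
Let $e$ be odd, $m\equiv e$ and $m\geq5e$. Put $a=(m-e)/2+1$, which is odd and
at least $2e+1$. Take $|x|=a$, $|s|=e+1$, and
$$dt=s^2\,,\quad dy=sx\,,\quad dz=sy-tx\,,\quad dv=y^2+2xz\,.$$
Give $t$ the weight $(0,2)$, and the other generators the weights of
Example~\ref{e6}. A generator of weight $(i,j)$ has degree $ai+ej$, plus $1$
for $s$ and $t$, and minus $1$ for $v$. Since $a\geq2e+1$, a derivation of
positive degree has negative first weight, or has weight $(0,-2)$ or $(0,-1)$.

The component of first weight $-2$ is $\Lambda(s,t)\del_v$. Its homology is
spanned by $\del_v$ and $s\del_v$, and the latter has degree $m$. The
component of first weight $-1$ is acyclic, as in Example~\ref{e6}.

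In weight $(0,-2)$, the derivation $\del_t$ cancels $x\del_z$. The component
of weight $(0,-1)$ is
$$\langle\del_s\rangle\longrightarrow
\langle s\del_t,\,x\del_y,\,y\del_z\rangle\longrightarrow
\langle sx\del_z,\,xy\del_v\rangle\,.$$
The first map is non-zero. The second is surjective, because
$D(s\del_t)=\pm sx\del_z$ and $D(x\del_y)=\pm sx\del_z\pm2xy\del_v$. So this
component is acyclic too.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was proved in Section~\ref{sec.two}, and Case~(i) was realized
above. Example~\ref{e1} gives Case~(ii). Example~\ref{e5} gives Cases~(iii)
and~(vi). Examples~\ref{e2} and~\ref{e4} give Case~(iv), and
Examples~\ref{e2} and~\ref{e6} give Case~(v). Finally, Example~\ref{e3} gives
Case~(vii), and Example~\ref{e7} gives Case~(viii).
\end{proof}

\end{document}
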